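\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\centerline{\Large\bf Stability of the spacelike singularities}
\vskip 0.1in
\centerline{\Large\bf in Born-Infeld-Einstein theory}
\vskip 0.5in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf\large Abstract}
\vskip 0.2in
The charged cosmological solutions of Born-Infeld-Einstein theory, and its
sufficiently massive charged black holes, have a spacelike curvature
singularity at a nonzero radius. In this paper I prove that this singularity
is nonlinearly stable, with no assumption of symmetry or analyticity. Every
sufficiently small smooth perturbation of the data on a surface of constant
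radius evolves to a smooth spacelike singular hypersurface. The metric and its
first derivatives are smooth functions of the square root of the remaining
time, and the Ricci scalar diverges as the inverse of this square root. The
space-time can be extended with a $C^{1,1/2}$ metric but not with a $C^2$
metric. The proof uses a time coordinate that is harmonic for the optical
metric, in which the field equations have regular coefficients at the
singularity.

\section*{Introduction}
Born and Infeld \cite{BI} based their electrodynamics on the density
$\sqrt{-\det(g_{\mu\nu}+aF_{\mu\nu})}$, which keeps the field of a point charge
finite. Vollick \cite{Vo1} put the Ricci tensor of an independent connection
into the same determinant. With a cosmological term his Lagrangian is
\begin{equation}
L=-\frac{1}{\kappa b}\left\{\sqrt{-\det P}-\sqrt{-\det g}\right\},\qquad
P_{\mu\nu}=(1+b\lambda)g_{\mu\nu}-bR_{\mu\nu}+aF_{\mu\nu},
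\label{lag}
\end{equation}
where $\kappa=8\pi G$ and $a^2=\kappa b$. My Ricci tensor has the opposite sign
to his, so that $R>0$ in de Sitter space. I take $b>0$ and $1+b\lambda>0$, and
write
\begin{equation}
\Lambda_0=\frac{1+b\lambda}{b},\qquad \sigma=\frac{1}{b(1+b\lambda)} .
\end{equation}

In \cite{Vo2} Vollick showed that, in spherical symmetry, this theory reduces
to Einstein gravity coupled to Born-Infeld electrodynamics with an imaginary
parameter. He found its black hole and cosmological solutions and showed that
the curvature diverges at a radius $r_c>0$ fixed by the charges, while the
metric stays finite. Afonso, Bejarano, Ferraro and Olmo \cite{Af} later showed
that the reduction holds without symmetry, and Ahumada Acu\~na, Bejarano and
Ferraro \cite{Ah} studied the horizons and thermodynamics of the dyonic black
holes. In all of these papers the singularity is obtained in spherical
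symmetry, and I know of no work on whether it survives a perturbation. The
difficulty is that the speed of electromagnetic waves transverse to the field
diverges there. The equations cease to be uniformly hyperbolic, and they do so
on a surface whose position is not known in advance.

Singularities with a finite metric and a divergent pressure are called sudden
\cite{Ba1}. For a perfect fluid, an asymptotic series with the full number of
free functions was constructed near one by Barrow, Cotsakis and Tsokaros
\cite{Ba2}. Stability without symmetry has been proved for Kasner-like
singularities, where the metric degenerates \cite{RS,FRS}, and for some
degenerating scalar wave equations \cite{Sp}. These results do not apply to
(\ref{lag}), but I use three ideas from the literature on hyperbolic equations.
The first is to unfold a singularity by a change of coordinates \cite{Al}. The
second is Oleinik's method for degenerate wave equations \cite{Ol}. The third
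is to let the highest derivatives diverge at a controlled rate and recover the
lower ones by integration \cite{Ch,RS}.

In this paper I show that the spacelike singularities of \cite{Vo2} are stable.
Where $r$ is a time coordinate, the metric found there is
\begin{equation}
\bar g=-\frac{dr^2}{\Delta}+\Delta\,dx^2+r^2d\Omega^2,\qquad
\Delta=\frac{2m(r)}{r}-1 .
\label{bg}
\end{equation}
Suppose that the electric and magnetic charges are not both zero and that
$\Delta>0$ on $[r_c,r_0]$ for some $r_0>r_c$. Let $\Sigma=\mathbb R\times S^2$
be the surface $r=r_0$, and call the direction of decreasing $r$ the future.
Initial data on $\Sigma$ consist of a metric, an extrinsic curvature and the six
components of $F_{\mu\nu}$, subject to the Einstein and Gauss constraints.

\medskip\noindent
{\bf Theorem.} {\it There are an integer $N$ and a number $\epsilon_0>0$,
depending on the solution (\ref{bg}) and on $r_0$, with the following property.
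Take any smooth initial data within $\epsilon\le\epsilon_0$ of the unperturbed
data in the uniform $C^N$ norm. In the coordinates defined below, their future
development is a region $0\le t<T_*(z)$, $z\in\Sigma$. Put $\rho=\sqrt{T_*-t}$
and let $\cS$ be the surface $t=T_*$.

(i) $T_*$ is smooth, and differs from its unperturbed value by $O(\epsilon)$ in
$C^2$. Both $g_{\mu\nu}$ and $\partial_\lambda g_{\mu\nu}$ are smooth functions
of $(\rho,z)$ up to $\rho=0$. The metric extends through $\cS$ as a Lorentzian
metric of class $C^{1,1/2}$, and $\cS$ is spacelike.

(ii) $\rho R$ is smooth in $(\rho,z)$ up to $\cS$, where it equals
$-\sigma/\sqrt{r_c\Delta(r_c)}+O(\epsilon)$. Every future directed causal
geodesic reaches $\cS$ at a finite affine parameter, and its Jacobi fields have
finite limits there. There is no $C^2$ extension to the future.

(iii) The scalar curvature and extrinsic curvature of $\cS$ satisfy
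\begin{equation}
{}^{(3)}\!R+(\tr K)^2-K_{ij}K^{ij}=2\Lambda_0 .
\label{univ}
\end{equation}

The result is local: there is an $x_1$ such that the description of the solution
over $|x-x_0|\le1$ requires data only on $|x-x_0|\le x_1$.}

\section*{The Field Equations}
In this section I put the field equations in a convenient form and discuss
their initial value problem. Varying (\ref{lag}) makes the connection the
Christoffel symbol \cite{Vo1,Vo2} and gives
\begin{equation}
(1+b\lambda)\sqrt{-\det P}\,(P^{-1})^{(\mu\nu)}=\sqrt{-\det g}\,g^{\mu\nu},
\quad
\partial_\mu\!\left[\sqrt{-\det P}\,(P^{-1})^{[\mu\nu]}\right]=0 .
\label{pal}
\end{equation}
From now on I absorb the constant $a(1+b\lambda)$ into $F_{\mu\nu}$. The matrix
$g+iF$ is Hermitian. When its determinant is negative, a real symmetric tensor
$\cG$ and a real antisymmetric tensor $\cD$ are defined by
\begin{equation}
\sqrt{-\det(g+iF)}\,(g+iF)^{-1}=\sqrt{-\det g}\,(\cG+i\cD).
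\label{def}
\end{equation}
The result of \cite{Af} is that (\ref{pal}) can be written as
\begin{equation}
G^{\mu\nu}+\Lambda_0g^{\mu\nu}=\sigma\cG^{\mu\nu},\qquad dF=0,\qquad
\nabla_\mu\cD^{\mu\nu}=0 .
\label{FE}
\end{equation}
The last two equations come from the Lagrangian $\sqrt{-\det(g+iF)}$, whose
coordinate invariance gives $\nabla_\mu\cG^{\mu\nu}=0$.

To check (\ref{FE}), choose for a non-null field an orthonormal frame in which
$F=E\,e^0\wedge e^1+B\,e^2\wedge e^3$, with $B^2<1$. Put
$h=\sqrt{(1-B^2)/(1+E^2)}$ and $D=hE$, so that $h^2+D^2+B^2=1$. Inverting two
$2\times2$ matrices gives
\begin{equation}
\cG=h\,\Pi_\parallel+h^{-1}\Pi_\perp,\qquad
\cD=-D\,e^0\wedge e^1-h^{-1}B\,e^2\wedge e^3,
\label{frame}
\end{equation}
where $\Pi_\parallel$ and $\Pi_\perp$ project on the $01$ and $23$ planes. Let
$q_{\mu\nu}$ be the inverse of $\cG^{\mu\nu}$. A second inversion gives
$\sqrt{-\det(q+F)}\,(q+F)^{-1}=\sqrt{-\det g}\,(g^{-1}+\cD)$. The first equation
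in (\ref{pal}) is therefore solved by $(1+b\lambda)P=q+F$. The symmetric part of
this relation is $R_{\mu\nu}=\Lambda_0g_{\mu\nu}-\sigma q_{\mu\nu}$, which is
the Einstein equation in (\ref{FE}). Null fields follow by continuity.

The metric $q$ is the analogue of Boillat's optical metric \cite{Bo,GH}. Since
$h\le1$, a hypersurface that is spacelike for $q$ is also spacelike for $g$.
Equation (\ref{frame}) also shows that a constant rotation of the pair $(D,B)$
rotates the closed forms $F$ and $\star\cD$ into each other and leaves $\cG$
unchanged. This duality rotation maps solutions to solutions with the same
metric, and acts smoothly on the initial data. I can therefore assume that the
\emph{unperturbed} field is purely electric. No restriction is placed on the
perturbation.

Use $z=e^x\hat z\in\mathbb R^3\setminus\{0\}$, with $\hat z\in S^2$, as
coordinates on $\Sigma$, and impose the wave gauge
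\begin{equation}
g^{\alpha\beta}\big(\Gamma^\mu_{\alpha\beta}-\hat\Gamma^\mu_{\alpha\beta}\big)=0,
\qquad \hat g=-dt^2+dx^2+d\Omega^2 .
\label{gauge}
\end{equation}
At $t=0$ the lapse and shift are given their unperturbed values, and
(\ref{gauge}) fixes their time derivatives. In terms of
$w=(g_{\mu\nu},\partial_\lambda g_{\mu\nu})$ the reduced Einstein equations take
the usual symmetric hyperbolic form \cite{FM,CB}
\begin{equation}
A^\mu(w)\,\partial_\mu w=\mathcal C(z,w,\cG).
\label{grav}
\end{equation}
Here $\mathcal C$ is affine in $\cG$, the matrices $A^\mu$ are symmetric, and
$A^0$ is positive definite for metrics near the unperturbed one.

The electromagnetic equations are also symmetric hyperbolic (see \cite{Ab} for
general Lagrangians). Varying $F$ in (\ref{def}) gives
\begin{equation}
\sqrt{\frac{\det(g+iF)}{\det g}}\;\delta\cD^{\mu\nu}
=\left(-\cG^{\mu\alpha}\cG^{\nu\beta}
+\tfrac32\,\cD^{\mu[\nu}\cD^{\alpha\beta]}\right)\delta F_{\alpha\beta}.
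\end{equation}
The second term is totally antisymmetric, so it contributes only a multiple of
$\star dF$ to $\nabla_\mu\cD^{\mu\nu}$. Take a foliation that is spacelike for
$q$, and require the two currents $\nabla_\mu\cD^{\mu\nu}$ and $\star dF$ to be
parallel to its $q$-normal. Up to terms without derivatives of $F$, these six
equations are Maxwell's evolution equations in the metric $q$. Together with
(\ref{grav}) they form a symmetric hyperbolic system. Both currents are
identically conserved and point along the normal, so they vanish if they vanish
initially. Then $\nabla_\mu\cG^{\mu\nu}=0$, and (\ref{gauge}) propagates in the
usual way.

The standard theory of such systems \cite{FM,CB} now applies. Smooth data on a
$q$-spacelike surface that satisfy the constraints determine a unique smooth
local solution of (\ref{FE}). It depends continuously on the data, and its
domain of dependence is determined by the light cones of $q$.

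\section*{Regular equations at the singularity}
Define a new time coordinate $\tau$ by
\begin{equation}
\nabla_\mu\left(\cG^{\mu\nu}\nabla_\nu\tau\right)=0,
\label{tau}
\end{equation}
with $\tau=0$ on $\Sigma$ and $\partial\tau/\partial t$ equal there to the
unperturbed value of $1/h$. Take $y^a=(\tau,z^i)$ as independent variables, and
regard the old coordinates as fields $X^\mu(y)=(T(y),z^i)$. The letters $a,b$
now denote indices, and $\partial_a$, $\partial_i$ denote derivatives with
respect to $y$. Put
\begin{equation}
p_a=\partial_aT,\qquad J=p_0,\qquad
\gamma_{ab}=g_{\mu\nu}\partial_aX^\mu\partial_bX^\nu,\qquad
f_{ab}=F_{\mu\nu}\partial_aX^\mu\partial_bX^\nu ,
\end{equation}
and
\begin{equation}
\fG+i\fD=\sqrt{-\det H}\;H^{-1},\qquad H=\gamma+if .
\label{dens}
\end{equation}
For $J>0$, $\fG^{ab}$ and $\fD^{ab}$ are the $y$ components of the densities
associated with $\cG$ and $\cD$. The unknowns will be
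\begin{equation}
U=(u,w),\qquad u=(p_a,f_{ab}).
\end{equation}
The quantities (\ref{dens}) are analytic functions of $U$ wherever $\det H<0$,
even if $J=0$. Since $\fG=\sqrt{-\det H}\,H^{-1}\gamma\bar H^{-1}$, they satisfy
the algebraic identity
\begin{equation}
\det\fG=\det\gamma=J^2\det g .
\label{det}
\end{equation}

First consider the solution (\ref{bg}), for which
\begin{equation}
h=\sqrt{1-r_c^4/r^4},\qquad \frac{d}{dr}(r+r\Delta)=r^2(\Lambda_0-\sigma h).
\end{equation}
The gauge (\ref{gauge}) holds with $dt=-dr/(r^2\Delta)$, and (\ref{tau}) gives
$dt=h\,d\tau$. Thus $J=h$, $r=r_c(1-h^2)^{-1/4}$ and
\begin{equation}
\frac{dh}{d\tau}=-\frac{2r_c^4\Delta}{r^3},\qquad
\frac{d}{d\tau}(r+r\Delta)=-r^4\Delta\,h\,(\Lambda_0-\sigma h).
\label{ode}
\end{equation}
These equations are analytic at $h=0$. Since $\Delta>0$, $h$ passes through zero
with negative slope at a finite time $\tau_*$. In the coordinates
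$(\tau,x,\vartheta,\varphi)$ one finds
\begin{equation}
f=r_c^2\Delta\,d\tau\wedge dx,\qquad -\det H=r^8\Delta^2\sin^2\vartheta,
\end{equation}
\begin{equation}
\fG=\sin\vartheta\left(-\partial_\tau^2+r^4h^2\partial_x^2
+r^2\Delta\,\Omega^{-1}\right),
\label{Gbar}
\end{equation}
where $\Omega^{-1}$ is the inverse metric of the unit sphere. The derivatives
$dr/dt$ and $d\Delta/dt$ are analytic in $h$ and $\Delta$. The unperturbed value
$\bar U$ of $U$ is therefore analytic, with $\det H<0$, on an interval
$0\le\tau\le\tau_1$ with $\tau_1>\tau_*$. Choose $\tau_1$ so that $\Delta>0$ and
$r\le r_0$ on this interval. At $\tau_*$ the map $X$ has a fold, and this is the
only source of the singularity.

Now take an arbitrary solution in a region where $J>0$. The equation
$\nabla_\mu\cG^{\mu\nu}=0$ becomes
\begin{equation}
\partial_a\big(\fG^{ab}\partial_bX^\mu\big)=\Theta^\mu,\qquad
\Theta^\mu=-\Gamma^\mu_{\nu\lambda}\fG^{ab}\partial_aX^\nu\partial_bX^\lambda ,
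\end{equation}
where $\Theta^\mu$ is a function of $U$. Combining its components with
(\ref{tau}) gives
\begin{equation}
\partial_a\fG^{a0}=0,\qquad \partial_a\fG^{ai}=\Theta^i,\qquad
\fG^{ab}\partial_ap_b=\Theta^0-\Theta^ip_i .
\label{div}
\end{equation}
Differentiating the last equation and using $\partial_cp_b=\partial_bp_c$ gives
\begin{equation}
\fG^{ab}\partial_a\partial_bp_c=\partial_c(\Theta^0-\Theta^ip_i)
-\partial_c\fG^{ab}\,\partial_ap_b .
\label{wp}
\end{equation}

To find an equation for $f$, multiply (\ref{dens}) by $H$ and take the imaginary
part. This gives $\fG^{ab}f_{bc}+\fD^{ab}\gamma_{bc}=0$. Apply $\partial_a$ and
use (\ref{div}), $\partial_a\fD^{ab}=0$ and
$\fD^{ab}\partial_a\partial_bX^\mu=0$. The result is
\begin{equation}
\fG^{ab}\partial_af_{bc}+Z^a\partial_cp_a=W_c ,
\end{equation}
where
\begin{equation}
Z^a=\fD^{ab}g_{\mu0}\partial_bX^\mu,\qquad
W_c=-\Theta^if_{ic}-\fD^{ab}\partial_aX^\lambda\partial_bX^\mu
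\partial_cX^\nu\,\partial_\lambda g_{\mu\nu}
\end{equation}
are functions of $U$. Apply $\partial_d$ and antisymmetrize in $d$ and $c$. The
second derivatives of $p_a$ cancel, and $df=0$ gives
$\partial_df_{bc}-\partial_cf_{bd}=\partial_bf_{dc}$. Hence
\begin{equation}
\fG^{ab}\partial_a\partial_bf_{dc}=\partial_dW_c
-\partial_d\fG^{ab}\,\partial_af_{bc}-\partial_dZ^a\,\partial_cp_a
-(d\leftrightarrow c).
\label{wf}
\end{equation}

Finally, write (\ref{grav}) in the new coordinates and multiply it by $J$. The
matrices become $\mathcal A^0=A^0-p_iA^i$ and $\mathcal A^i=JA^i$. The source is
regular because
\begin{equation}
J\,\cG^{\mu\nu}=(-\det g)^{-1/2}\,\fG^{ab}\partial_aX^\mu\partial_bX^\nu .
\label{JG}
\end{equation}
Thus every solution satisfies a system of the form
\begin{equation}
\fG^{ab}(U)\,\partial_a\partial_bu=\mathcal N(z,U,\partial U),\qquad
\mathcal A^a(U)\,\partial_aw=\mathcal M(z,U).
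\label{sys}
\end{equation}
For $U$ near the values of $\bar U$, all coefficients are analytic,
$\fG^{00}<0$ and $\mathcal A^0$ is positive definite. No inverse power of $J$
appears. By analyticity $\bar U$ satisfies (\ref{sys}) on all of $[0,\tau_1]$.
I will use (\ref{sys}) only to estimate solutions of (\ref{FE}), so no converse
is needed.

\section*{Energy estimates}
The first equation in (\ref{sys}) degenerates at $J=0$, and (\ref{det})
determines how. Write
\begin{equation}
-\fG^{ab}/\fG^{00}=-Y_0^aY_0^b+M^{ab},\qquad Y_0^a=\fG^{0a}/\fG^{00}.
\end{equation}
Then $M$ has only spatial components, and $\det M=J^2|\det g|/(\fG^{00})^4$. By
(\ref{Gbar}) its angular $2\times2$ block is positive definite for $U$ near
$\bar U$. Completing the square in the angular directions gives
$M=M_\perp+\nu^2J^2\,\partial_x\otimes\partial_x$. Here $\nu>0$, $M_\perp$ is
nonnegative of rank two, $M_\perp+\partial_x\otimes\partial_x$ is positive
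definite, and $\nu$ and $M_\perp$ are smooth in $(z,U)$. A smooth nonnegative
matrix of constant rank has a smooth square root. Let $Y_1,Y_2,Y_3$ be the
columns of $M_\perp^{1/2}$ and put $Y_4=\nu J\partial_x$. After division by
$-\fG^{00}$ the wave operator is
\begin{equation}
\mathcal P=\Big(-Y_0^aY_0^b+\sum_{A=1}^4Y_A^aY_A^b\Big)\partial_a\partial_b ,
\end{equation}
and for any function $\chi$
\begin{equation}
e[\chi]\equiv\sum_{A=0}^4(Y_A\chi)^2\ \ge\ c_0J^2|\partial\chi|^2 .
\label{coer}
\end{equation}
Here and below $c_0$ and $C_0$ denote positive constants that depend only on the
unperturbed solution and on $r_0$.

I will work in the compact region
\begin{equation}
\cK=\{0\le\tau\le\tau_1,\ |x|\le1+V(\tau_1-\tau)\},\qquad V=1+r_0^2 ,
\end{equation}
and put $x_1=1+V\tau_1$. The unperturbed characteristic speeds of (\ref{sys}) in
the $x$ direction are at most $r^2|h|<V$, and $dh/d\tau<0$. Let
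$v=U-\bar U=(\phi,\psi)$, with $\phi=u-\bar u$ and $\psi=w-\bar w$. There is then
a $\delta>0$ such that $\|v\|_{C^1}\le\delta$ has the following consequences.
The above decomposition holds, $\partial_\tau J\le-c_0$, and $J<0$ at
$\tau=\tau_1$. Also, each of the covectors $\xi=d\tau$, $-dJ$, $Vd\tau\pm dx$
satisfies
\begin{equation}
Y_0^a\xi_a-\sqrt{M^{ab}\xi_a\xi_b}\ge c_0,\qquad \mathcal A^a\xi_a\ge c_0 .
\label{space}
\end{equation}
In particular the sides of $\cK$ and the level surfaces of $J$ are spacelike
for $q$ where $J>0$.

For $s>0$ let $\Omega_s\subset\cK$ denote a region $0\le\tau\le\theta_s(z)$ on
which a smooth solution exists with $J\ge s$, and whose upper boundary lies in
the union of $\{J=s\}$ and the sides of $\cK$. Assume that
$\|v\|_{C^1(\Omega_s)}\le\delta$. Subtracting the equations for $\bar U$ gives
\begin{equation}
\mathcal P\phi=\tilde{\mathcal N}(y,v,\partial v),\qquad
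\mathcal A^a\partial_a\psi=\tilde{\mathcal M}(y,v),
\label{diff}
\end{equation}
where $\mathcal P$ and $\mathcal A^a$ are evaluated at $U$, and the right hand
sides are smooth functions that vanish for $v=0$, $\partial v=0$.

Let $k\ge2$ be even. Let $I$ run over ordered lists of the four coordinates
$y^a$, and let $\partial_I$ be the corresponding derivative. Define
\begin{equation}
e_k=\sum_{|I|\le k}\left(e[\partial_I\phi]+|\partial_I\phi|^2\right)
+\sum_{|I|\le k+1}|\partial_I\psi|^2 ,
\end{equation}
with sums over components understood. This controls $k$ derivatives of $\phi$
and $k+1$ derivatives of $\psi$. By (\ref{coer}) it controls one more derivative
of $\phi$ at the cost of a factor $1/J$:
\begin{equation}
\sum_{|I|\le k}|\partial\,\partial_Iv|^2\le C_0\,e_k/J^2 .
\label{loss}
\end{equation}
The associated current is
\begin{equation}
\cJ^a=\sum_{|I|\le k}\left(j^a[\partial_I\phi]
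+\tfrac12|\partial_I\phi|^2Y_0^a\right)
+\tfrac12\sum_{|I|\le k+1}\langle\mathcal A^a\partial_I\psi,\partial_I\psi\rangle ,
\end{equation}
where $j^a[\chi]=\frac12e[\chi]Y_0^a-Y_0\chi\sum_{A=1}^4(Y_A\chi)Y_A^a$. The
Cauchy-Schwarz inequality gives $\cJ^a\xi_a\ge c_0e_k$ for each covector in
(\ref{space}). I will now show that
\begin{equation}
\partial_a\cJ^a\le\left(\frac{C_0}{J}+C_k\right)e_k ,
\label{main}
\end{equation}
where $C_k$ depends on $k$ and on a bound for $\|v\|_{C^{k/2+1}}$. It is
essential that $C_0$ does not depend on $k$.

A direct calculation gives
\begin{equation}
\left|\partial_aj^a[\chi]+Y_0\chi\,\mathcal P\chi\right|
\le C_0\,e[\chi]^{1/2}|\partial\chi| ,
\end{equation}
since the remaining terms contain one factor $Y_A\chi$, one first derivative of
$\chi$, and first derivatives of the $Y_A$. With $\chi=\partial_I\phi$, the sum
of these errors is at most $C_0e_k/J$ by (\ref{loss}). Up to errors bounded by
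$C_0e_k$, the only other terms in $\partial_a\cJ^a$ are
$\langle\mathcal A^a\partial_a\partial_I\psi,\partial_I\psi\rangle$. It remains
to compute $\mathcal P\partial_I\phi$ and $\mathcal A^a\partial_a\partial_I\psi$
by differentiating (\ref{diff}). Three kinds of terms appear.

\smallskip
1. In the first equation all the derivatives can fall on the argument
$\partial v$ of $\tilde{\mathcal N}$, giving a multiple of
$\partial\,\partial_Iv$. In the second they can all fall on the $\phi$ in
$\tilde{\mathcal M}$ or in $\mathcal A^a$, giving a multiple of
$\partial_I\phi$. The coefficients depend only on $y$, $v$ and $\partial v$, and
carry no combinatorial factor. By (\ref{loss}) these terms contribute at most
$C_0e_k/J$.

\smallskip
2. Exactly one derivative $\partial_c$ can fall on the coefficients of
$\mathcal P$. There are $|I|$ such terms. If $I'$ is $I$ with $c$ removed, each
is a sum of expressions
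\begin{equation}
\partial_c\big(Y_A^aY_A^b\big)\,\partial_a\partial_b\partial_{I'}\phi
=2\big(\partial_cY_A^a\big)\,Y_A\big(\partial_a\partial_{I'}\phi\big).
\end{equation}
The last factor is controlled by $e_k$ with no loss, as in Oleinik's argument
\cite{Ol}. These terms contribute at most $C_ke_k$.

\smallskip
3. Every other term is bounded by a product of one or more derivatives of $v$.
These have order at most $k$ for $\phi$ and at most $k+1$ for $\psi$, and at most
one factor has order greater than $k/2+1$. These terms also contribute at most
$C_ke_k$.

\smallskip\noindent
This proves (\ref{main}).

Now fix an integer $\ell$ with $(2\ell+1)c_0\ge C_0+1$. This choice is
independent of $k$. For $\beta\ge C_k/c_0$,
\begin{equation}
\partial_a\left(J^{2\ell+1}e^{-\beta\tau}\cJ^a\right)
\le-J^{2\ell}e^{-\beta\tau}e_k .
\end{equation}
Integrate over $\Omega_s$. The flux through the upper boundary is nonnegative by
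(\ref{space}), so
\begin{equation}
\int_{\Omega_s}J^{2\ell}\sum_{|I|\le k}|\partial_Iv|^2\,d^4y\le C\,\eta_{k+1}^2 ,
\label{weighted}
\end{equation}
where $\eta_{k+1}$ is the supremum of the derivatives of $v$ of order at most
$k+1$ on the base of $\cK$.

The weight can be removed at the cost of $\ell$ derivatives. For $j\ge0$,
$\partial_\tau J\le-c_0$ implies
\begin{equation}
\partial_\tau\big(J^{j+1}\chi^2\big)\le-\frac{c_0}{2}J^j\chi^2
+\frac{2}{c_0}J^{j+2}(\partial_\tau\chi)^2 .
\end{equation}
Integrating along the lines of constant $z$ gives the Hardy inequality
\begin{equation}
\int_{\Omega_s}J^j\chi^2\le C\int_{\Omega_s}J^{j+2}(\partial_\tau\chi)^2
+C\int_{\tau=0}\chi^2 .
\end{equation}
Applying this $\ell$ times to (\ref{weighted}) gives
$\|v\|_{H^{k-\ell}(\Omega_s)}\le C\eta_{k+1}$.

Take $s\le s_0=h(r_0)/2$ and $\delta$ small compared with $s_0$. The functions
$\theta_s$ are uniformly Lipschitz, and each $\Omega_s$ contains a fixed
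neighborhood of the base of $\cK$. The Sobolev embedding $H^3\subset C^0$
therefore holds on $\Omega_s$ with a constant independent of $s$. Setting
$k=2n-2$, I obtain for every $n\ge\ell+6$
\begin{equation}
\|v\|_{C^{2n-\ell-5}(\Omega_s)}\le C\,\eta_{2n-1},
\label{apriori}
\end{equation}
where $C$ depends on $n$ and on a bound for $\|v\|_{C^n(\Omega_s)}$, but not on
$s$. Note that $2n-\ell-5\ge n+1$.

\section*{The perturbed singularity}
Put $n_0=\ell+6$ and $N=2n_0$. The field equations and (\ref{tau}) express the
time derivatives on $\Sigma$ in terms of the data, so that
$\eta_{2n_0-1}\le C\epsilon$. I claim that, for small $\epsilon$, the region
$\Omega_s$ exists for every $s\in(0,s_0]$ and satisfies
\begin{equation}
\|v\|_{C^{n_0}(\Omega_s)}\le\delta .
\label{boot}
\end{equation}

For $s=s_0$ this follows from continuous dependence on the data. Whenever
(\ref{boot}) holds, (\ref{apriori}) improves it to
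\begin{equation}
\|v\|_{C^{n_0+1}(\Omega_s)}\le C\epsilon\le\delta/2 .
\label{improved}
\end{equation}
Induction on $n$ in (\ref{apriori}) then bounds every derivative of $v$,
uniformly in $s$. No further smallness is needed for this.

Suppose that the claim holds for all $s>s_*$, where $s_*>0$. By these bounds the
solution extends smoothly to $\Omega_{s_*}$, and (\ref{improved}) holds there.
The surface $J=s_*$ is spacelike for $q$, and $X$ is a diffeomorphism up to it.
The local existence theorem for (\ref{FE}), and for the linear equation
(\ref{tau}), therefore continues the solution beyond this surface. The
continuation covers a neighborhood of the surface in $\cK$, because the sides of
$\cK$ are spacelike. Thus the claim holds at $s_*$ and for some $s<s_*$. This
proves the claim for all $s\in(0,s_0]$.

It follows that the solution exists in $\cK$ until $J$ vanishes, and that $U$ is
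smooth up to $J=0$. Over $|x|\le1$ this happens before $\tau=\tau_1$. Since
$\partial_\tau J\le-c_0$, it happens on a smooth graph $\tau=\theta(z)$, with
$\theta-\tau_*=O(\epsilon)$ in $C^2$. The unperturbed solution and the gauge
conditions are invariant under translations in $x$. The argument therefore
applies to every translate of $\cK$ with the same constants, and the solutions
agree on overlaps by uniqueness. The characteristic speeds are bounded, so
$\Sigma$ is a Cauchy surface for the resulting region, for both $q$ and $g$.

\medskip
To prove (i), define $T_*(z)=\int_0^{\theta(z)}J\,d\tau$. This is smooth and is
within $O(\epsilon)$ of its unperturbed value in $C^2$. Since $J$ has a simple
zero,
\begin{equation}
\rho^2=T_*-T=\int_\tau^{\theta}J\,d\tau'=(\theta-\tau)^2\,\zeta(\tau,z),
\end{equation}
where $\zeta$ is smooth and positive. Hence $\rho$ is smooth in $y$, and
$\partial_\tau\rho=-J/(2\rho)$ is negative up to the boundary. There
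\begin{equation}
J/\rho=\sqrt{2|\partial_\tau J|}=2\sqrt{r_c\Delta(r_c)}+O(\epsilon)
\label{ratio}
\end{equation}
by (\ref{ode}) and (\ref{improved}). Thus $(\rho,z)$ are smooth coordinates up
to the boundary, and $w=(g_{\mu\nu},\partial_\lambda g_{\mu\nu})$ is a smooth
function of them.

As a function of $(t,z)$, $\rho$ is H\"older continuous with exponent $1/2$. The
metric is therefore $C^{1,1/2}$ up to $\cS$, and Whitney's extension theorem
continues it with the same regularity. Its limit on $\cS$ is within
$O(\epsilon)$ of the nondegenerate unperturbed limit, and $dT_*=O(\epsilon)$. The
extension is thus Lorentzian near $\cS$, and $\cS$ is spacelike.

\medskip
To prove (ii), take the trace of (\ref{FE}) and use (\ref{JG}):
\begin{equation}
R=4\Lambda_0-\frac{\sigma}{J}\,\frac{\fG^{ab}\gamma_{ab}}{\sqrt{-\det g}} .
\end{equation}
The last fraction is a smooth function of $U$. It equals $2(1+h^2)$ on the
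unperturbed solution, so it equals $2+O(\epsilon)$ at $J=0$. With (\ref{ratio})
this gives the stated value of $\rho R$.

Along a causal geodesic $|\dot z|\le C\dot t$, and the Christoffel symbols are
bounded. Hence $|d\ln\dot t/dt|\le C$, and the geodesic reaches $\cS$ at a finite
affine parameter. The Ricci scalar diverges along it. This excludes a $C^2$
extension to the future, since some timelike geodesic would enter such an
extension with $R$ bounded.

Parallel frames along the geodesic are bounded, and (i) shows that the Riemann
tensor is $O(1/\rho)$. Also, $\rho^2$ is comparable to the remaining affine
parameter. The tidal forces are therefore integrable, and the Jacobi fields have
finite limits.

\medskip
To prove (iii), consider the normal $\xi=J\,dJ$ to the level surfaces of $J$. In
the coordinates $(t,z)$ its components are $\partial_\tau J$ and
$J\partial_iJ-p_i\partial_\tau J$. These are smooth in $y$, and at $J=0$ they
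give a timelike normal to $\cS$. The induced metric and extrinsic curvature of
the level surfaces therefore converge smoothly to those of $\cS$. On the other
hand,
\begin{equation}
\cG^{\mu\nu}\xi_\mu\xi_\nu
=\frac{J\,\fG^{ab}\partial_aJ\,\partial_bJ}{\sqrt{-\det g}}\rightarrow0 .
\end{equation}
By (\ref{FE}) the component of the Einstein tensor along the unit normal tends
to $\Lambda_0$. The Gauss equation then gives (\ref{univ}), which completes the
proof of the theorem.

\section*{Black hole and cosmological space-times}
The cosmological solutions of \cite{Vo2} have $\Delta>0$ for all $r>r_c$. Apart
from the borderline case $\Delta(r_c)=0$, the theorem applies to all of them,
with any $r_0$ and with the direction of time reversed. Data that are periodic
in $x$ give closed universes with the topology $S^1\times S^2$. Thus an open set
of inhomogeneous universes begins at a curvature singularity on which the
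spatial metric and the extrinsic curvature are smooth and finite. The approach
to this singularity is neither oscillatory nor of Kasner type.

Next consider a black hole of mass $m_0$, with $\lambda=0$ for simplicity. The
condition $\Delta(r_c)>0$ is
\begin{equation}
2m_0>r_c+\frac{r_c^3}{b}\int_1^\infty\left(u^2-\sqrt{u^4-1}\right)du .
\end{equation}
These are the black holes of \cite{Vo2} with one horizon and a spacelike
singularity. The theorem applies with any $r_0$ between $r_c$ and the horizon,
and shows that the whole singularity is stable under uniformly small
perturbations of the interior.

The local form of the theorem also applies to asymptotically flat data. The
metrics $q$ and $g$ are conformal on the radial plane, so the Einstein-Rosen
slice through the bifurcation sphere is spacelike for $q$. The region between
this slice and a compact part of $r=r_0$ that lies in the past of that part is
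compact and contains no singularity. By continuous dependence, a small
perturbation of the data on the slice gives a small perturbation on that part of
$r=r_0$. Every bounded portion of the singularity therefore persists, with the
structure described in the theorem, under all sufficiently small smooth
perturbations of the asymptotically flat data. The required smallness depends on
the portion.

\section*{Conclusion}
In this paper I showed that the spacelike singularities of Born-Infeld-Einstein
theory are not a product of spherical symmetry. They form from an open set of
initial data, and for all of these data the Ricci scalar diverges as the inverse
square root of the remaining time. The singular hypersurface is smooth and obeys
the relation (\ref{univ}), in which neither the charges nor the perturbation
appear. The developments have no $C^2$ extension through it, but they have
extensions with continuous Christoffel symbols. I do not claim that these
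extensions satisfy the field equations. The timelike and null singularities of
\cite{Vo2}, the behavior near timelike infinity, and the late time stability of
the cosmological solutions are not covered by this argument.

\end{document}
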